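\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title{\Large A $7/3$-Approximation for Unsplittable Capacitated
Vehicle Routing Using Anchored Tours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Unsplittable Capacitated Vehicle Routing Problem (UCVRP)},
clients in a metric space have demands in $(0,1]$. They must be divided
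among closed routes through a depot, each carrying total demand at most
one, so that the total length is minimum. The problem contains both the
metric traveling salesman problem and bin packing. The best known
approximation ratio is $5/2$, due to Wang. When demands may be split,
Zhao and Xiao achieve ratio $2$.

We give a deterministic polynomial-time $7/3$-approximation for UCVRP
with arbitrary demands in general metrics. We modify the matroid parity
construction of Zhao and Xiao so that each closed walk it produces is
rewarded for carrying a block of demand, and we show that tour
partitioning can serve this block at a reduced price. The algorithm
returns the best of three runs with different block sizes. We do not
reach ratio $2$ in general, but we obtain it when all clients are
equally far from the depot.
\end{abstract}

\section{Introduction}
An instance of the \emph{Unsplittable Capacitated Vehicle Routing
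Problem (UCVRP)} has a depot $r$, a set $V$ of $n$ clients with demands
$d_v\in(0,1]$, and a metric $c$ on $V\cup\{r\}$. A \emph{route} leaves
the depot, serves clients of total demand at most one, and returns.
We want routes that serve every client exactly once and have minimum
total cost, denoted by $\opt$. The problem originates with Dantzig and
Ramser~\cite{DR59}. If the total demand is at most one, it is the metric
traveling salesman problem (TSP). If all clients lie at one point, it is
bin packing, so a ratio below $3/2$ would imply
$\mathrm{P}=\mathrm{NP}$.

The standard method is \emph{tour partitioning}: find one tour through
all clients and cut it into routes. Building on Haimovich and Rinnooy
Kan~\cite{HR85}, Altinkemer and Gavish~\cite{AG87} showed that an
$\alpha$-approximate TSP tour gives ratio $\alpha+2$, which is $3.5$ for
$\alpha=3/2$. Blauth, Traub, and Vygen~\cite{BTV23} were the first to
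gain a constant over this bound. Friggstad, Mousavi, Rahgoshay, and
Salavatipour~\cite{FMRS25} reached $3.194$ with a refined partitioning
lemma, the $\delta$-tank lemma, and LP rounding. Ebert and
Weismantel~\cite{EW26} then obtained $3.159$, and Zhao and
Xiao~\cite{ZX26a} obtained $3.148$.

Zhao and Xiao~\cite{ZX26b} recently replaced the approximate TSP tour by
one computed with weighted matroid parity. This gives ratio $2$ for
splittable demands and $2+\ln2+\eps$ for UCVRP. Wang~\cite{Wang26} kept
their tour and first removed well-chosen routes, found by local search
and set packing. His ratio of $5/2$ is the best that we are aware of.
We change the tour itself and prove the following.

\begin{theorem}[Main result]\label{thm:main}
Algorithm~\ref{alg:main} is a deterministic polynomial-time
$7/3$-approximation for metric UCVRP.
\end{theorem}

The natural goal is ratio $2$, which would match the splittable case.
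We have not been able to prove it in general; Remark~\ref{rem:gap}
describes where our analysis loses. We do prove it for the following
instances, which still contain bin packing.

\begin{theorem}\label{thm:equi}
If $c(r,v)$ is the same for all clients $v$, then UCVRP has a
deterministic polynomial-time $2$-approximation.
\end{theorem}

\subsection{Related work}
Better ratios are known in special metrics. On trees, Labb\'e, Laporte,
and Mercure~\cite{LLM91} gave a $2$-approximation for UCVRP, and Mathieu
and Zhou~\cite{MZ25} improved it to $3/2+\eps$. In the Euclidean plane,
Grandoni, Mathieu, and Zhou~\cite{GMZ23} obtained $2+\eps$. For unit
demands, Friggstad et al.~\cite{FGMRS26} recently gave a PTAS in the
Euclidean setting. Wang~\cite{Wang26} also proves ratio $5/2$ for
capacitated arc routing, which we do not treat here.

Our proof reuses several ideas. The matroid parity instance extends that
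of Zhao and Xiao~\cite{ZX26b}. Our partitioning lemma is a two-sided
version of the $\delta$-tank lemma~\cite{FMRS25}, and serving pairs of
large clients by a matching also appears in~\cite{FMRS25,ZX26a}. From
Wang~\cite{Wang26} we take the accounting by client prices, route by
route, and the use of quota trees on copies of clients to collect small
demands.

\subsection{Our approach}
Call $h_v=2c(r,v)$ the \emph{height} of client $v$. The tour of Zhao and
Xiao is a union of closed walks through the depot. Its cost is at most
$\sum_R(2c(R)-h_{v_R})$, where $R$ ranges over the optimal routes and
$v_R$ is any client of $R$. The algorithms of~\cite{ZX26b,Wang26} merge
these walks into one tour. To cut it into routes, they pay a
\emph{price} for each client that depends on a parameter $\delta$.

We keep the walks separate, because each comes with its own vehicle.
We show that on every walk, a consecutive block of demand up to $\delta$
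can be given a discount. This is of no use if almost all demand lies on
a few walks, and the original construction does not prevent that. We
therefore prepare disjoint blocks, called \emph{anchors}, in advance.
Matroid parity then chooses the walks and one anchor for each walk
simultaneously, taking the discounts into account.

A client of large demand is an anchor by itself. Small clients are
grouped greedily into anchors called \emph{cores}, which cost extra
travel to collect. An optimal route cannot expect its own small clients
to form a core. However, if other cores take its clients away, then
those cores are at least as good, and the route can claim a share of
them.

A small $\delta$ keeps the prices of small clients low, while a large
$\delta$ allows large discounts. We run the algorithm with
$\delta=1/6$, $1/3$, and $1/2$, adding a matching step to the first run.
A weighted average of the three costs is then bounded separately for
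each optimal route.

\section{Preliminaries}
\subsection{Problem and notation}
All input numbers are rational, $n\ge1$, and distinct points may be at
distance zero. A \emph{tour} is a closed walk
$Z=(r,v_1,\dots,v_\ell,r)$ through distinct clients. We write $V(Z)$ for
its clients and $c(Z)$ for its cost, and use the same notation for paths
and trees. For $S\subseteq V$, let $d(S)=\sum_{v\in S}d_v$. A route is a
tour with $d(V(Z))\le1$. By the triangle inequality, deleting clients
from a tour does not increase its cost, and $h_v\le c(Z)$ for
$v\in V(Z)$. Fix an optimal solution $\cT^*$ whose routes are nonempty.
Throughout, $\eps=10^{-3}$ and $(x)_+=\max\{x,0\}$.

\begin{definition}
A client $v$ is \emph{small} if $d_v\le1/6$, \emph{medium} if
$1/6<d_v\le1/3$, and \emph{big} if $d_v>1/3$.
\end{definition}

\subsection{Prices and credits}
The algorithm makes three \emph{runs}. Run $j\in\{1,2,3\}$ has
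parameters $\delta_j=j/6$ and $w_j=1-\delta_j$. Thus
$(w_1,w_2,w_3)=(5/6,2/3,1/2)$ and $w_1+w_2+w_3=2$. We will bound $w_j$
times the cost of run $j$. On this scale, the \emph{price} of a demand
$d$, per unit of height, is
\[
\pi_j(d)=\begin{cases}
d+(d-\delta_j)_+,&d\le1/2,\\
w_j,&d\ge1/2.
\end{cases}
\]
The sum $\pi=\pi_1+\pi_2+\pi_3$ satisfies
\begin{equation}\label{eq:price}
\pi(d)=\begin{cases}
3d,&d\le1/6,\\
4d-1/6,&1/6<d\le1/3,\\
5\min\{d,1/2\}-1/2,&d>1/3.
\end{cases}
\end{equation}
The \emph{credit} of a non-small client $v$ in run $j$ is
\[
y_j(v)=\min\{d_v,\delta_j,1-d_v\},
\qquad\text{except that $y_1(v)=0$ if $v$ is big.}
\]
In particular, a medium client has $y_1(v)=1/6$ and
$y_2(v)=y_3(v)=d_v$.

\subsection{Matroid parity and quota trees}
Consider a multigraph whose edges are partitioned into pairs, called
\emph{lines}, each with a rational weight. A \emph{parity base} is a set
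of lines whose edges form a spanning tree of every component.

\begin{theorem}[Iwata and Kobayashi~\cite{IK22}]\label{thm:parity}
If a parity base exists, one of minimum weight can be found in
deterministic polynomial time.
\end{theorem}

We use the next theorem in the form given in~\cite[Section~2.3]{Wang26},
which allows zero distances.

\begin{theorem}[Chaudhuri et al.~\cite{CGRT03}; Chekuri et
al.~{\cite[Theorem~3.3]{CKP12}}]\label{thm:quota}
Fix $\eps>0$. Given a metric on $N$ points, two distinct points $s,t$,
and an integer $2\le Q\le N$, a deterministic polynomial-time algorithm
finds a tree on at least $Q$ points, including $s$ and $t$. Its cost is
at most $1+\eps$ times that of any $s$--$t$ path on $Q$ points.
\end{theorem}

\section{The algorithm}
\subsection{Main algorithm}
An \emph{anchor} $A$ consists of a nonempty client set $V(A)$, a tree
$T_A$ that contains $V(A)$ and possibly other clients, and a credit
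$y_A\ge0$. Put $\tau_A=\min_{v\in V(A)}h_v$. The family $\cA_j$ used in
run $j$ has three kinds of anchors.
\begin{itemize}[nosep]
\item Each client $v$ gives a \emph{plain} anchor, with $V(A)=\{v\}$, a
one-vertex tree, and $y_A=0$.
\item Each non-small client $v$ also gives a \emph{single} anchor, with
$V(A)=\{v\}$, a one-vertex tree, and $y_A=y_j(v)$.
\item Runs $2$ and $3$ also use \emph{cores}, constructed in
Section~\ref{sec:cores}. These are pairwise disjoint sets of small
clients. With $a_2=1/4$ and $a_3=1/2$, a core in run $j$ satisfies
\begin{equation}\label{eq:core}
y_A=a_j-\eps\le d(V(A))\le a_j+1/6.
\end{equation}
\end{itemize}
The anchors that are not plain have pairwise disjoint client sets, and
every anchor has $y_A\le\min\{\delta_j,d(V(A))\}$. The \emph{value} of
$A$ at a client $v\in V(A)$ in run $j$ is
\[
\val(A,v)=w_j\bigl(h_v-2c(T_A)\bigr)+y_A\tau_A.
\]

Run $1$ also serves some non-small clients in pairs. For a non-small
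client $v$, let
\[
\mu_v=\pi_1(d_v)-y_1(v)=\begin{cases}
2d_v-1/3,&\text{$v$ medium},\\
2\min\{d_v,1/2\}-1/6,&\text{$v$ big}.
\end{cases}
\]
Two non-small clients $u,v$ with $d_u+d_v\le1$ form a pair of weight
\[
\omega(u,v)=\mu_uh_u+\mu_vh_v-\tfrac56\bigl(c(r,u)+c(u,v)+c(v,r)\bigr).
\]

\begin{algorithm}[htb]
\caption{$7/3$-Approximation for UCVRP}\label{alg:main}
\begin{algorithmic}[1]
\For{$j=1,2,3$}
\State Form $\cA_j$, using Algorithm~\ref{alg:cores} for the cores if
$j\ge2$; set $\cT_j\gets\varnothing$
\State Compute $\cB\subseteq\cA_j$ and tours $Z_A$, $A\in\cB$, by
Lemma~\ref{lem:tours}
\If{$j=1$}
\State Compute a matching $\mathcal M$ of maximum $\omega$-weight
\State For each $uv\in\mathcal M$, add $(r,u,v,r)$ to $\cT_1$ and delete
$u,v$ from their tours
\EndIf
\For{$A\in\cB$}
\State Partition $Z_A$ by Lemma~\ref{lem:cut}, using $A$ unless it is
plain or its client was deleted
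\State Add the resulting routes to $\cT_j$
\EndFor
\EndFor
\State \Return the cheapest of $\cT_1,\cT_2,\cT_3$
\end{algorithmic}
\end{algorithm}

\subsection{Anchored tours}
Fix a run $j$. An \emph{assignment} gives a weight $x(R,A,v)\ge0$ to each
triple with $R\in\cT^*$, $A\in\cA_j$, and $v\in V(R)\cap V(A)$. The
weights must sum to exactly one for each route $R$, and to at most one
for each anchor $A$. Write $\val(x)=\sum x(R,A,v)\val(A,v)$. Assignments
appear only in the analysis.

\begin{lemma}\label{lem:tours}
In polynomial time, we can find $\cB\subseteq\cA_j$ and possibly empty
tours $Z_A$, $A\in\cB$, with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item Every client lies on exactly one of the tours.
\item If $A\in\cB$ is not plain, its clients appear consecutively on
$Z_A$.
\item Every assignment $x$ satisfies
$\sum_{A\in\cB}\bigl(w_jc(Z_A)-y_A\tau_A\bigr)\le2w_j\opt-\val(x)$.
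\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=w_j$ and $g_A=y_A\tau_A-2w\,c(T_A)$, so that
$\val(A,v)=wh_v+g_A$. Let $X$ contain two copies $v^-,v^+$ of each
client, with distances inherited from $c$. We build a multigraph with a
component $G_1$ on $X\cup\{r_1\}$, a component $G_2$ on $X\cup\{r_2\}$,
and two-vertex components $G_A^-,G_A^+$ for every anchor $A$. Each of the
following lines consists of two new edges.
\begin{enumerate}[label=(\alph*),nosep]
\item For distinct $p,q\in X$: the edge $pq$ in $G_1$ and the edge $pq$
in $G_2$, with weight $2w\,c(p,q)$.
\item For distinct $p,q\in X$: the edges $r_1p$ and $r_1q$, with weight
$2w(c(r,p)+c(r,q))$.
\item For each anchor $A$, client $v\in V(A)$, and sign $s$: the edge
$r_2v^s$ and an edge of $G_A^s$, with weight $-w\,c(r,v)$.
\item For each anchor $A$: an edge of $G_A^-$ and an edge of $G_A^+$,
with weight $g_A$.
\end{enumerate}
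The \emph{reduced weight} of a parity base is its weight minus the
constant $\sum_{A\in\cA_j}g_A$.

We first construct a cheap parity base from an assignment $x$. An
assignment is a fractional bipartite matching that covers all routes of
$\cT^*$. By integrality of the matching polytope, there are distinct
anchors $A_R$ and clients $v_R\in V(R)\cap V(A_R)$ with
$\sum_R\val(A_R,v_R)\ge\val(x)$. Split each $R$ into two paths from the
depot, one ending at $v_R^-$ and the other at $v_R^+$. Replace every
other client by its two copies, visited consecutively. Choose the
line~(b) formed by the first edges of the two paths, the lines~(a) for
their other edges, and the two lines~(c) for $A_R$ and $v_R$. Choose
line~(d) for every unused anchor. The paths partition $X$, and each is
joined once to $r_1$ and once to $r_2$. We thus obtain a parity base of
reduced weight
\[
\sum_{R\in\cT^*}\bigl(2w\,c(R)-wh_{v_R}-g_{A_R}\bigr)\le2w\,\opt-\val(x).
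\]
Assignments exist because of the plain anchors, so a parity base exists.

Now compute a minimum-weight parity base by Theorem~\ref{thm:parity}.
Let $\cB$ be the set of anchors whose line~(d) is not chosen. Each
$A\in\cB$ has exactly one chosen line~(c) of each sign; let
$p_A^-,p_A^+\in X$ be their ends. The other anchors have no chosen
line~(c). The chosen lines~(a) form a spanning forest $F$ on $X$. Since
the base is a spanning tree in $G_1$ and in $G_2$, each component of $F$
has exactly one edge to $r_1$ and contains exactly one end $p_A^s$. Let
$F_A^s$ be this component together with its edge to $r_1$, and identify
$r_1$ with $r$. The reduced weight equals
\begin{equation}\label{eq:reduced}
\sum_{A\in\cB}\Bigl(w\sum_{s\in\{-,+\}}\bigl(2c(F_A^s)-c(r,p_A^s)\bigr)
+2w\,c(T_A)-y_A\tau_A\Bigr).
\end{equation}

Doubling the edges of $F_A^s$ outside its $r$--$p_A^s$ path gives a walk
from $r$ to $p_A^s$ that visits all of $F_A^s$. It costs at most
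$2c(F_A^s)-c(r,p_A^s)$. Join the two walks for $A$ by a walk from
$p_A^-$ to $p_A^+$ that visits all of $T_A$ and costs at most $2c(T_A)$.
For each client of a non-plain anchor $A\in\cB$, keep one visit on this
middle walk. For every other client, keep one visit on a walk obtained
from $F$. Skip all remaining client visits. The resulting tours satisfy
(i) and (ii), and the left side of (iii) is at most~\eqref{eq:reduced}.
\end{proof}

\subsection{Tour partitioning}
The next lemma turns the credit of an anchor into a discount. As in the
$\delta$-tank lemma, a client that barely straddles a cut is absorbed by
spare capacity. We push such clients away from the anchor in both
directions, which leaves the spare capacity of one route for the anchor.

\begin{lemma}\label{lem:cut}
Fix a run $j$. Let $Z$ be a tour, and let $A$ be a single anchor or a
core whose clients appear consecutively on $Z$. In polynomial time, we
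can find routes $\mathcal R$ that serve $V(Z)$ and satisfy
\[
w_jc(\mathcal R)\le w_jc(Z)+\sum_{v\in V(Z)}\pi_j(d_v)h_v-y_A\tau_A.
\]
If no anchor is given, the same holds without the last term.
\end{lemma}

\begin{proof}
Write $w=w_j$, $\delta=\delta_j$, and $y=y_A$, with $y=0$ if no anchor is
given. Serve each client outside the anchor with $d_v>1/2$ by
$(r,v,r)$, and delete it from $Z$. This contributes
$wh_v=\pi_j(d_v)h_v$. Then compute a cheapest partition of the remaining
order into consecutive segments of demand at most one, each joined to
the depot. This is a shortest path problem on the positions of the
order. If $V(A)=\{u\}$ with $d_u>1/2$, also try deleting $u$ first and
serving it alone, and keep the cheaper result. It suffices to describe a
random solution of this form that satisfies the bound in expectation.
Cutting the tour next to a client $v$ adds at most $h_v$ to its cost, by
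the triangle inequality.

Suppose first that all remaining demands are at most $1/2$. Represent
the clients, in tour order, by consecutive intervals $I_v$ of length
$d_v$ on the real line. Put the origin at the left end of the anchor's
block, or at the left end of the whole order if there is no anchor. Let
$J=[0,y]$, which lies inside the block. Choose $\xi$ uniformly from
$[0,w]$, put $\xi'=w-\xi$, and place marks at
\[
y+\xi+iw\qquad\text{and}\qquad-\xi'-iw\qquad(i=0,1,2,\dots).
\]
Since $d_v\le w$, almost surely each $I_v$ contains at most one mark, and
only in its interior. If $I_v$ contains a mark, cut next to $v$ on the
side facing the origin. If the mark is more than $\delta$ away from that
end of $I_v$, cut on the other side of $v$ as well.

The segment at the origin lies between the two innermost marks, so its
demand is at most $y+w\le1$. Every other segment is either one client
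or, moving away from the origin, starts at most $\delta$ before a mark
and ends before the next mark. Its demand is then at most $\delta+w=1$.
The expected number of cuts made for $v$ is at most
\[
\frac{|I_v\setminus J|+(d_v-\delta)_+}{w}
=\frac{\pi_j(d_v)-|I_v\cap J|}{w}.
\]
Since $\sum_v|I_v\cap J|\,h_v\ge y\tau_A$, the bound follows.

Now suppose that $V(A)=\{u\}$ with $d_u>1/2$. Represent $u$ by the
single point $0$, and place marks at $\xi+iw$ and $-\xi'-iw$. This time
let $\xi'=y-\xi$ if $\xi\le y$, and $\xi'=w+y-\xi$ otherwise. Then $\xi'$
is again uniform on $[0,w]$. Use the same cutting rule, so that each
$v\ne u$ causes at most $\pi_j(d_v)/w$ cuts in expectation. If
$\xi\le y$, the other clients in the segment of $u$ have demand at most
$y\le1-d_u$, and $u$ stays there. Otherwise they have demand at most
$w+y\le1$, and we serve $u$ alone. The expected extra cost for $u$ is
$(1-y/w)h_u=(\pi_j(d_u)-y)h_u/w$, as required.
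\end{proof}

\section{Cores from quota trees}\label{sec:cores}
Fix $j\in\{2,3\}$, and write $w=w_j$ and $a=a_j$.

\subsection{Core construction}
\begin{lemma}\label{lem:candidate}
Given a set $U$ of small clients with $d(U)\ge a$, we can find in
polynomial time an anchor $A$ with $V(A)\subseteq U$ that
satisfies~\eqref{eq:core}. Moreover, $c(T_A)\le(1+\eps)c(P)$ for every
path $P$ on clients of $U$ with $d(V(P))\ge a$.
\end{lemma}

\begin{proof}
Replace each $v\in U$ by $\lceil nd_v/\eps\rceil$ copies at its location,
and put $Q=\lceil na/\eps\rceil$. Apply Theorem~\ref{thm:quota} to every
pair of distinct copies, and keep the cheapest tree. The clients of $P$
have at least $Q$ copies, so some path on exactly $Q$ copies costs at
most $c(P)$. Hence the tree costs at most $(1+\eps)c(P)$. Identify the
copies of each client and take a spanning tree $T_A$ of the result. Its
clients have demand at least $(Q-n)\eps/n\ge a-\eps$. Let $V(A)$ be a
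minimal subset of them with demand at least $a-\eps$. All clients are
small, so $d(V(A))\le a+1/6$.
\end{proof}

The \emph{score} of a core is
$\sigma(A)=(w+a-\eps)\tau_A-2w\,c(T_A)$. Note that
$\val(A,v)\ge\sigma(A)$ for every $v\in V(A)$.
Algorithm~\ref{alg:cores} selects disjoint cores greedily by score.

\begin{algorithm}[htb]
\caption{Greedy Cores for Run $j$}\label{alg:cores}
\begin{algorithmic}[1]
\State $U\gets$ the set of small clients
\While{$d(U)\ge a$}
\For{each $\tau\in\{h_v:v\in U\}$ such that
$U_\tau=\{v\in U:h_v\ge\tau\}$ has $d(U_\tau)\ge a$}
\State Apply Lemma~\ref{lem:candidate} to $U_\tau$ to obtain a candidate
\EndFor
\State Output a candidate $A$ of maximum score as a core; set
$U\gets U\setminus V(A)$
\EndWhile
\end{algorithmic}
\end{algorithm}

\subsection{Value bounds}
Fix $R\in\cT^*$. Let $L=c(R)$, and let $m$ be the total demand of the
small clients of $R$. We lay these clients out on $(0,m]$ as consecutive
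intervals of length $d_v$, in two different orders.
\begin{itemize}[nosep]
\item Order them by nonincreasing height, and let $f(\theta)$ be the
height of the client at position $\theta$. Put $f(\theta)=0$ for
$\theta>m$.
\item Order them by the time they leave $U$ in
Algorithm~\ref{alg:cores}, placing those that never leave last. Let
$v(s)$ be the client at position $s$.
\end{itemize}

\begin{lemma}\label{lem:available}
Let $k\ge1$ be an integer, and let $s>0$ satisfy $s+ka\le m$. Then
$v(s)$ belongs to a core $A$, and
\[
\val(A,v(s))\ge\Bigl(w+a+\frac{2w}k\Bigr)f(s+ka)
-\Bigl(\frac{2w}k+2\eps\Bigr)L.
\]
\end{lemma}

\begin{proof}
Put $\tau=f(s+ka)$. The small clients of $R$ of height at least $\tau$
have demand at least $s+ka$. Consider any test of the while-loop at which
$v(s)\in U$. The small clients of $R$ removed so far precede $v(s)$ in
the second order, so their demand is at most $s$. Thus the clients of
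$R$ in $U_\tau$ have demand at least $ka$, and the loop continues. In
particular, $v(s)$ eventually enters a core.

In their order on $R$, these clients form a path of cost at most
$L-\tau$, since joining its two ends to the depot costs at least $\tau$.
Lay out their demands as intervals in this order. For $i=1,\dots,k$, the
clients whose intervals meet $((i-1)a,ia)$ form a subpath of demand at
least $a$. Two of these subpaths share at most one client, so they are
edge-disjoint, and one of them costs at most $(L-\tau)/k$. The set
$U_\tau$ is among those tested in this iteration. By
Lemma~\ref{lem:candidate}, the selected core has score at least
\[
(w+a-\eps)\tau-\frac{2w(1+\eps)}k(L-\tau)
\ge\Bigl(w+a+\frac{2w}k\Bigr)\tau-\Bigl(\frac{2w}k+2\eps\Bigr)L,
\]
where we used $0\le\tau\le L$ and $2w/k\le2$. This applies in particular
to the iteration that removes $v(s)$.
\end{proof}

\section{Cost analysis}
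\subsection{Reduction to one route}
For $R\in\cT^*$, define $L$ and $f$ as above, and let
$H=\max_{v\in V(R)}h_v\le L$. We omit $R$ from the notation when it is
fixed. Let $W_j$ be the largest value in run $j$ of a plain or single
anchor at a client of $R$. Then
\begin{equation}\label{eq:W}
W_j\ge w_jH,\qquad
W_j\ge(w_j+y_j(v))h_v\quad\text{for all non-small }v\in V(R).
\end{equation}
Let $M$ be the maximum of zero and the weights $\omega(u,v)$ of the
pairs on $R$. Then
\begin{equation}\label{eq:M}
M\ge0,\qquad M\ge\mu_uh_u+\mu_vh_v-\tfrac56L
\quad\text{for all distinct non-small }u,v\in V(R).
\end{equation}

A \emph{plan} for $R$ in run $j\in\{2,3\}$ specifies how $R$ claims
shares of cores. It is a triple $(k,\theta,\kappa)$, where $k\ge1$ is an
integer, $ka_j\le\theta\le1$, $0\le\kappa\le1/(a_j+1/6)$, and
$z_j:=\kappa(\theta-ka_j)\le1$. Thus $\kappa\le12/5$ in run $2$ and
$\kappa\le3/2$ in run $3$. For such a plan, put
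\begin{equation}\label{eq:K}
K_j=\kappa\int_{ka_j}^{\theta}
\Bigl[\Bigl(w_j+a_j+\frac{2w_j}k\Bigr)f(s)
-\Bigl(\frac{2w_j}k+2\eps\Bigr)L\Bigr]\,ds.
\end{equation}
An \emph{empty} plan has $\kappa=0$, and hence $z_j=K_j=0$. Given plans
for both runs, define
\[
\Pi(R)=\sum_{v\in V(R)}\pi(d_v)h_v,\qquad
\Psi(R)=W_1+M+\sum_{j=2}^3\bigl((1-z_j)W_j+K_j\bigr).
\]

\begin{lemma}\label{lem:sum}
For every choice of plans for the routes of $\cT^*$,
\[
\sum_{j=1}^3w_jc(\cT_j)\le4\,\opt+\sum_{R\in\cT^*}\bigl(\Pi(R)-\Psi(R)\bigr).
\]
\end{lemma}

\begin{proof}
Let $j\in\{2,3\}$. We define an assignment $x$. For each
$s\in(0,\theta-ka_j]$ with $s+ka_j\le m$, route $R$ puts weight
$\kappa\,ds$ on the core containing $v(s)$, at the client $v(s)$. It puts
the rest of its unit weight on an anchor attaining $W_j$. A small client
$v$ carries weight at most $\kappa d_v\le d_v/(a_j+1/6)$ on its core. By
\eqref{eq:core}, every core therefore receives total weight at most one.
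A plain or single anchor receives weight from only one route. So $x$ is
an assignment.

The integrand in~\eqref{eq:K} is nonpositive beyond $m$, and $W_j\ge0$.
Hence Lemma~\ref{lem:available} shows that $R$ contributes at least
$(1-z_j)W_j+K_j$ to $\val(x)$. Lemmas~\ref{lem:tours} and~\ref{lem:cut}
give
\[
w_jc(\cT_j)\le2w_j\opt+\sum_{v\in V}\pi_j(d_v)h_v
-\sum_{R\in\cT^*}\bigl((1-z_j)W_j+K_j\bigr).
\]

In run $1$, assign each route entirely to an anchor attaining $W_1$.
Deleting a matched client $v$ removes its price $\pi_1(d_v)h_v$ from the
bound of Lemma~\ref{lem:cut}, and forfeits a discount of at most
$y_1(v)h_v$. After paying for the route $(r,u,v,r)$, each matched pair
therefore lowers the bound by at least $\omega(u,v)$. Choosing at most
one pair on each optimal route shows that $\omega(\mathcal M)\ge\sum_RM$.
Thus
\[
w_1c(\cT_1)\le2w_1\opt+\sum_{v\in V}\pi_1(d_v)h_v-\sum_{R\in\cT^*}(W_1+M).
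\]
Add the three inequalities and use $w_1+w_2+w_3=2$.
\end{proof}

\begin{lemma}\label{lem:route}
Every $R\in\cT^*$ has plans for which $\Pi(R)\le\Psi(R)+\frac23c(R)$.
\end{lemma}

We prove Lemma~\ref{lem:route} in the next two subsections. Fix $R$, and
let $N$ be the total demand of its non-small clients.

\subsection{Routes with \(N\le1/2\)}
The small clients contribute $3\int_0^1f$ to $\Pi(R)$, and
$0\le f\le H$. We use three special cases of~\eqref{eq:K}:
\begin{align}
K_3&=2\kappa\int_{1/2}^\theta f-(1+2\eps)z_3L&&(k=1),\label{eq:I}\\
K_2&=\tfrac94\kappa\int_{1/4}^\theta f-(\tfrac43+2\eps)z_2L&&(k=1),
\label{eq:II}\\
K_2&=\tfrac{49}{36}\kappa\int_{3/4}^\theta f-(\tfrac49+2\eps)z_2L
&&(k=3).\label{eq:III}
\end{align}

\paragraph{The case $N=0$.}
Use the plan $(1,1,5/4)$ in run $3$ and the plan $(3,1,9/25)$ in run $2$.
Then $z_3=0.625$ and $z_2=0.09$. By \eqref{eq:I} and~\eqref{eq:III},
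\[
K_2+K_3=2.5\int_{1/2}^1f+0.49\int_{3/4}^1f-(0.665+1.43\eps)L.
\]
We have $0.665+1.43\eps<2/3$. The coefficient of $f$ is at most
$2.99<3$ at every point, so we may bound the rest of $3\int_0^1f$ using
$f\le H$:
\[
\Pi(R)\le K_2+K_3+\tfrac23L+(3-1.25-0.1225)H
=K_2+K_3+\tfrac23L+1.6275H.
\]
By~\eqref{eq:W}, the sum $W_1+(1-z_2)W_2+(1-z_3)W_3$ is at least
$(\frac56+\frac23\cdot0.91+\frac12\cdot0.375)H=1.6275H$. This proves the
lemma for $N=0$.

\paragraph{The case $0<N\le1/2$.}
Write $N=1/2-t$, so that $0\le t<1/3$. The non-small clients are either
one big client or at most two medium clients. By~\eqref{eq:W}, each of
them satisfies
\[
\pi(d_v)h_v\le\lambda_v(W_2+W_3),\qquad\text{where}\quad
\lambda_v=\frac{\pi(d_v)}{7/6+y_2(v)+y_3(v)}.
\]
The identities
\begin{align*}
(\tfrac1{20}+\tfrac95d)(\tfrac76+2d)-(4d-\tfrac16)
&=\tfrac{18}5(d-\tfrac14)^2,\\
2d(\tfrac32+d)-(5d-\tfrac12)&=2(d-\tfrac12)^2
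\end{align*}
give $\lambda_v\le\frac1{20}+\frac95d_v$ for a medium client, and
$\lambda_v\le2d_v\le\frac1{10}+\frac95d_v$ for a big one. Put
$\ell=1-\sum_v\lambda_v$. Then $\ell\ge\frac95t$. If $t>1/4$, there is
only one non-small client and it is medium, so
$\ell\ge\frac95t+\frac1{20}$.

In run $3$, use the plan $(1,\frac12+t,\frac32)$, so that
$z_3=\frac32t$. In run $2$, use the plan $(1,\frac12,3t)$ if $t\le1/4$,
so that $z_2=\frac34t$, and use an empty plan otherwise. In both cases
$z_2,z_3\le\ell$. The function $f$ vanishes beyond $\frac12+t$, and the
coefficient of $f$ in~\eqref{eq:II} is $9z_2\le3$. Hence \eqref{eq:I}
and~\eqref{eq:II} give
\[
3\int_0^1f\le K_2+K_3+(\tfrac32-\tfrac94z_2)H+\beta L,
\qquad\beta=z_3+\tfrac43z_2+2\eps(z_2+z_3).
\]
We have $\beta\le2.51t<2/3$ if $t\le1/4$, and $\beta\le1.51t<2/3$
otherwise. The non-small clients contribute at most $(1-\ell)(W_2+W_3)$
to $\Pi(R)$. The terms of $\Psi(R)+\frac23L$ that we have not yet used
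include
\[
W_1+(\ell-z_2)W_2+(\ell-z_3)W_3+(\tfrac23-\beta)L
\ge\bigl(\tfrac32+\tfrac76\ell-\tfrac23z_2-\tfrac12z_3-\beta\bigr)H.
\]
This is at least $(\frac32-\frac94z_2)H$ provided that
\[
\tfrac32z_3-\tfrac14z_2+2\eps(z_2+z_3)\le\tfrac76\ell.
\]
For $t\le1/4$, the left side is $2.067t$ and the right side is at least
$2.1t$. For $1/4<t<1/3$, the left side is $2.253t$ and the right side is
at least $2.1t+7/120$, which is larger. This proves
Lemma~\ref{lem:route} for $N\le1/2$.

\subsection{Routes with \(N>1/2\)}
Here both plans are empty, and we must show that
\begin{equation}\label{eq:goal}
\Pi(R)\le W_1+W_2+W_3+M+\tfrac23L.
\end{equation}
We bound parts of $\Pi(R)$ by multiples of \eqref{eq:W}
and~\eqref{eq:M}, and call these steps \emph{payments}. Initially, each
client $v$ has price $\pi(d_v)$.

A \emph{matching payment} with multiplier $q\ge0$ to non-small clients
$u,v$ is the inequality $q\mu_uh_u+q\mu_vh_v\le qM+\frac56qL$. It pays
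the amounts $q\mu_u$ and $q\mu_v$ towards their prices, and its
\emph{bonus} is $q(\mu_u+\mu_v-\frac56)$.

After the matching payments, let $p_v\ge0$ be the remaining prices. We
then divide the non-small clients into \emph{groups}. A group has price
$\sum p_v$ and height $\bar h=\sum p_vh_v/\sum p_v\le H$. It has
\emph{credit} $y$ in run $j$ if $(w_j+y)\bar h\le W_j$. A \emph{payment
from run $j$} with multiplier $\lambda\ge0$ is this inequality
multiplied by $\lambda$. It pays the amount $\lambda(w_j+y)$ towards the
group's price, and its bonus is $\lambda y$. By~\eqref{eq:W}, a group
consisting of one client $v$ has credit $y_j(v)$.

Let $e_v=\pi(d_v)-3d_v$ be the \emph{excess} of $v$. It is zero for
small clients.

\begin{lemma}\label{lem:pay}
Suppose that the multipliers of each run sum to at most $1$, the matching
multipliers sum to at most $4/5$, and no client or group is paid more
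than its price. If the total bonus is at least
$\frac13+\sum_{v\in V(R)}e_v$, then \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
Let $\Lambda_j$ and $q$ be the sums of the multipliers, and let $b$ be
the total bonus. The amounts paid sum to
$\sum_j\Lambda_jw_j+\frac56q+b$. The original prices sum to at most
$3+\sum_ve_v$. The unpaid prices are nonnegative, and their sum is
therefore at most
\[
\tfrac83-\sum_j\Lambda_jw_j-\tfrac56q
=\sum_j(1-\Lambda_j)w_j+(\tfrac23-\tfrac56q).
\]
They multiply heights of at most $H$. So the unpaid part of $\Pi(R)$ is
at most $\sum_j(1-\Lambda_j)W_j+(\frac23-\frac56q)L$. The paid part is at
most $\sum_j\Lambda_jW_j+M+\frac56qL$.
\end{proof}

The medium clients always form one group. Let $\nu$ be their number,
$\bar d$ their mean demand, and $E=\nu(\bar d-1/6)$ their total excess,
with $E=0$ if $\nu=0$. Without matching payments, their group has price
$\nu(4\bar d-1/6)=\nu/2+4E$.

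\begin{lemma}\label{lem:mean}
Suppose that $\nu\ge1$ and that the medium clients have remaining prices
$p_v=\alpha d_v-\gamma>0$, where $\alpha,\gamma\ge0$. Then their group
has credit $1/6$ in run $1$ and credit $\bar d$ in runs $2$ and $3$.
\end{lemma}

\begin{proof}
Every medium client has $h_v\le W_1$, which gives the first claim. For
$j\in\{2,3\}$, we have $h_v\le W_j/(w_j+d_v)$. The function
$d\mapsto(\alpha d-\gamma)/(w_j+d)$ is concave, so
$\sum_vp_vh_v\le W_j\sum_vp_v/(w_j+\bar d)$.
\end{proof}

If $E\le1/6$, the \emph{standard payment} is the payment from run $1$ to
the medium group with multiplier $6E$. Its bonus is $E$, and its amount
is $6E\le\nu/2+4E$. A route has at most two big clients, so the following
four cases are exhaustive. In each, we verify the hypotheses of
Lemma~\ref{lem:pay}.

\paragraph{Case 1: no big client.}
Then $2\le\nu\le5$ and $\nu\bar d>1/2$. Pay the medium group from runs
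$2$ and $3$ with multiplier $1$, and from run $1$ with multiplier
$\lambda=(\nu-2)(6\bar d-1)$. Since $\bar d\le\min\{1/3,1/\nu\}$, we have
$\lambda\le1$. The bonus is $2\bar d+\lambda/6=1/3+E$. The price exceeds
the amount paid by
\[
\nu(4\bar d-\tfrac16)-(\tfrac76+2\bar d+\lambda)
=(10-2\nu)\bar d+\frac{5\nu-19}6.
\]
This is nonnegative for $\nu=2$ because $\bar d>1/4$, for $\nu=3$ because
$\bar d>1/6$, and clearly for $\nu\in\{4,5\}$.

\paragraph{Case 2: one big client $u$, with $d_u\ge1/2$.}
Then $\nu\le2$ and $E\le1/6$, and we make the standard payment. Pay $u$
from runs $2$ and $3$ with multiplier $1$. The amount is at most
$2=\pi(d_u)$. The bonus from $u$ is
\[
y_2(u)+y_3(u)\ge(\tfrac56-d_u)+(1-d_u)\ge\tfrac13+(2-3d_u)=\tfrac13+e_u.
\]

\paragraph{Case 3: one big client $u$, with $d_u=1/2-t$ and $0<t<1/6$.}
Then $\pi(d_u)=2-5t$, $e_u=\frac12-2t$, $y_2(u)=\frac13$, and
$y_3(u)=\frac12-t$. The medium clients have total demand at most
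$\frac12+t$, and $1\le\nu\le3$. If $E>1/6$, it follows that $\nu=2$. In
that event write $\bar d=\frac14+x$, so that $0<x\le t/2$ and
$E=\frac16+2x$.

In subcases (a) and (b), pay $u$ from run $3$ with multiplier $1$ and
from run $2$ with multiplier $1-4t$. This pays exactly $\pi(d_u)$, with
bonus $\frac56-\frac73t$. It remains to obtain a bonus of $t/3+E$ from
the medium group, and run $2$ has multiplier $4t$ left.

\smallskip\noindent
(a) \emph{$E\le1/6$.} Make the standard payment, and pay the medium
group from run $2$ with multiplier $t/(3\bar d)\le2t$. The bonus is
$E+t/3$. The second payment has amount at most
$\frac1{18}+\frac1{27\bar d}$, so the price is not exceeded if
\[
2E+\frac1{18}+\frac1{27\bar d}\le\frac\nu2.
\]
For $\nu\ge2$, the left side is at most $11/18$. For $\nu=1$, it is
convex in $\bar d$, and equals $5/18$ at $\bar d=1/6$ and $1/2$ at
$\bar d=1/3$.

\smallskip\noindent
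(b) \emph{$E>1/6$ and $x\le t/3$.} Pay the medium group from run $1$ with
multiplier $1$ and from run $2$ with multiplier $4t$. The amount is at
most $1+4t\le5/3$, and the price is $5/3+8x$. The bonus is at least
$\frac16+t\ge t/3+E$.

\smallskip\noindent
(c) \emph{$E>1/6$ and $x>t/3$.} For each of the two medium clients $v$,
make a matching payment to $u,v$ with multiplier $1/4$. Since
$\mu_u=\frac56-2t$, these pay $\frac5{12}-t$ to $u$ and $\frac1{12}+x$ in
total to the medium clients. Their total bonus is $\frac1{12}-t+x$. Pay
$u$ from run $3$ with multiplier $1$ and from run $2$ with multiplier
$\frac7{12}-3t$. Together these payments give exactly $\pi(d_u)$ to $u$.

The medium clients have remaining prices $\frac72d_v-\frac1{12}$, which
sum to $\frac{19}{12}+7x$. Pay their group from run $1$ with multiplier
$1$ and from run $2$ with multiplier $\frac5{12}+3t$. The amount is at
most $\frac{17}{12}+3t$, which is below the price because $x>t/3$ and
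$t<1/6$. The total bonus minus the required bonus is
\begin{align*}
&(\tfrac1{12}-t+x)+(\tfrac12-t)+\tfrac13(\tfrac7{12}-3t)+\tfrac16
+(\tfrac5{12}+3t)(\tfrac14+x)-(1-2t+2x)\\
&\qquad=(\tfrac1{12}-x)(\tfrac7{12}-3t)\ge0.
\end{align*}

\paragraph{Case 4: two big clients $u,v$.}
Then $\nu\le1$, and we make the standard payment. Define
$x\in(0,\frac23]$ by
$\min\{d_u,\frac12\}+\min\{d_v,\frac12\}=\frac23+\frac x2$. We have
\[
\pi(d_u)+\pi(d_v)=\tfrac73+\tfrac52x,\qquad
\mu_u+\mu_v=1+x,\qquad e_u+e_v\le\tfrac13+x.
\]
Make a matching payment to $u,v$ with multiplier
$q=x/(x+\frac16)\le\frac45$. Its bonus is $x$. Then put $u$ and $v$ in
one group, whose price is $\frac73+\frac32x-\frac56q$. This price is at
least $11/6$: use $q\le4/5$ if $x\ge1/9$, and $q\le2/5$ otherwise. Both
demands lie in $(1/3,2/3)$, so the group has credit $1/3$ in runs $2$
and $3$. Pay it from each of these runs with multiplier $1$. The amount
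is $11/6$ and the bonus is $2/3$. The total bonus is
$E+x+\frac23\ge\frac13+e_u+e_v+E$.

\medskip
This completes the proof of Lemma~\ref{lem:route}.\qed

\section{Running time and approximation}
\subsection{Running time}
Algorithm~\ref{alg:cores} has at most $n$ iterations, each testing at
most $n$ heights. Since $\eps$ is a constant, each test applies
Theorem~\ref{thm:quota} $O(n^4)$ times to $O(n^2)$ points. Each run has
at most $2n$ anchors, and its parity instance has $O(n^2)$ lines. The
remaining work is one maximum-weight matching and $O(n)$ shortest path
computations. All steps are deterministic and take polynomial time.

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:tours} and~\ref{lem:cut}, each $\cT_j$ is a feasible
solution. Choose plans by Lemma~\ref{lem:route} and apply
Lemma~\ref{lem:sum}. Since the $w_j$ sum to $2$,
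\[
2\min_jc(\cT_j)\le\sum_{j=1}^3w_jc(\cT_j)
\le4\,\opt+\frac23\sum_{R\in\cT^*}c(R)=\frac{14}3\opt.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:gap}
Run $3$ alone would have ratio $2$ if every optimal route could claim its
own anchor with credit $1/2$, height $\tau_A=H$, and a tree of cost zero.
Such an anchor has value $H$, which covers the prices of the route in
that run. We lose because anchors can be smaller, lower, or costly to
collect. Lemma~\ref{lem:route} holds with equality for three clients of
demand $1/3$ at a common point, so its constant cannot be reduced without
changing the algorithm or the accounting. Whether UCVRP has a
$2$-approximation in general metrics remains open.
\end{remark}

\appendix
\section{Equidistant clients}
The algorithm for Theorem~\ref{thm:equi} applies the merging rule of
Clarke and Wright~\cite{CW64} along a doubled minimum spanning tree. We
count routes at each distance scale, in the spirit of the
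$2$-approximation on trees~\cite{LLM91}.

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Let $H$ be the common height, so that $c(u,v)\le H$ for all clients
$u,v$. For $0\le t<H$, let $\mathcal C_t$ be the set of components of the
graph on $V$ whose edges are the pairs at distance at most $t$. A
nonempty route costs $H$ plus the cost of its path through the clients.
This equals the integral over $t\in[0,H)$ of the number of pieces left
when edges longer than $t$ are deleted from that path. Each piece lies in
one component of $\mathcal C_t$ and has demand at most one. Hence
\begin{equation}\label{eq:lb}
\opt\ge\int_0^H\sum_{C\in\mathcal C_t}\lceil d(C)\rceil\,dt.
\end{equation}

Compute a minimum spanning tree on $V$, and a walk $u_0,\dots,u_{2n-2}$
that traverses each tree edge twice. Assign each client to one position
at which it occurs. Start with each position as its own segment. Scan the
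steps $u_iu_{i+1}$ by nondecreasing cost, and merge the two segments
meeting at a step whenever their total assigned demand is at most one.
Finally, join both ends of each segment to the depot and keep only its
assigned clients. This gives a feasible solution.

Let $n(t)$ be the number of segments after all steps of cost at most $t$
have been scanned. It equals the final number of segments plus the number
of merges at steps longer than $t$. The solution therefore costs at most
$\int_0^Hn(t)\,dt$.

Exactly $|\mathcal C_t|-1$ tree edges are longer than $t$. Their
traversals split the walk into $2|\mathcal C_t|-1$ stretches, each inside
one component. Once the steps of cost at most $t$ have been scanned, any
two adjacent segments in a stretch have total demand above one, since
their merge was refused and segments only grow. A stretch of demand $x$
thus has at most $1+2\phi(x)$ segments, where
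$\phi(x)=(\lceil x\rceil-1)_+$. Since $\phi(x)+\phi(x')\le\phi(x+x')$,
\[
n(t)\le2|\mathcal C_t|-1+2\sum_{C\in\mathcal C_t}\phi(d(C))
<2\sum_{C\in\mathcal C_t}\lceil d(C)\rceil.
\]
Integrating and using~\eqref{eq:lb} bounds the cost by $2\,\opt$.
\end{proof}

\end{document}
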